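\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmRV}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ap}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\tW}{\widetilde W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Gal}{Gal}

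\begin{document}

\title[Vanishing integrals for reductive subgroups]
{Vanishing integrals of Macdonald polynomials for arbitrary reductive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible character of a compact group integrates to zero over a
subgroup $H$ unless the representation has an $H$-fixed vector.  Rains and
Vazirani proved $(q,t)$-analogues of this for several classical symmetric
pairs.  We prove an analogue for every pair $H\subset G$ of connected
reductive groups: the integral of the Macdonald polynomial $P_\lambda$ of $G$
against the Macdonald density of $H$ vanishes unless some multiple of $\lambda$
is the highest weight of a representation with an $H$-fixed vector.
Consequently Macdonald polynomials have the same branching cones as
characters.  The general form of the theorem allows $q$ and $t$ to be replaced
by powers, and extends the vanishing part of the quadratic transformations of
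Macdonald polynomials to all degrees and all root systems.  It also holds for
nonsymmetric polynomials.  The proof writes Hecke operators as Euler
characteristics over affine Schubert cells, and then moves these cells by the
loop group of $H$ in the direction given by geometric invariant theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At $t=q$, the Macdonald polynomial $P_\lambda$ of a reductive group $G$ is the
character of the irreducible representation $V(\lambda)$, and the Macdonald
density is Weyl's density for Haar measure.  The integral of $P_\lambda$
against the density of a subgroup $H$ is then the dimension of $V(\lambda)^H$.
For $t\ne q$ this interpretation is lost, and there is no evident reason for
the integral ever to be zero.  Nevertheless one has the following, conjectured
in \cite{bcpoly}.

\begin{thmRV}[Rains and Vazirani \cite{RV}]
Let $\lambda$ be a partition with at most $2n$ parts.  Then
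\[
\int P_\lambda(z_1^{\pm1},\dots,z_n^{\pm1};q,t)
\prod_{i}\frac{(z_i^{\pm2};q)}{(tz_i^{\pm2};q)}
\prod_{i<j}\frac{(z_i^{\pm1}z_j^{\pm1};q)}{(tz_i^{\pm1}z_j^{\pm1};q)}\,dT=0
\]
unless $\lambda_{2i-1}=\lambda_{2i}$ for all $i$.
\end{thmRV}

The density here is that of $Sp_{2n}$, and the condition says that $V(\lambda)$
has an $Sp_{2n}$-fixed vector.  The same paper contains several more identities
of this kind, each attached to an involution of a classical affine Weyl group.
It is natural to ask what general principle lies behind them, and to which
subgroups it applies.  We show that it applies to all connected reductive
subgroups.  Write $\la f\ra_H$ for the normalized integral of $f$ over the
compact maximal torus of $H$ against the Macdonald density of $H$.

\begin{thmA}
Let $H\subset G$ be connected complex reductive groups and $\lambda$ a dominant
weight of $G$.  Then $\la P_\lambda\ra_H=0$ unless $V(N\lambda)^H\ne0$ for some
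$N\ge1$.  If $V(\lambda)^H\neq0$, then $\la P_\lambda\ra_H$ is a nonzero
rational function of $q$ and $t$.
\end{thmA}

The subgroup need not be symmetric, or even spherical.  For instance, the pair
$G_2\subset Spin_7$ shows that for the Macdonald polynomials of type $B_3$,
\[
\int_{x_1x_2x_3=1}P_\lambda(x_1,x_2,x_3;q,t)
\prod_{i}\frac{(x_i^{\pm1};q)}{(tx_i^{\pm1};q)}
\prod_{i\ne j}\frac{(x_i/x_j;q)}{(tx_i/x_j;q)}\,dT
\]
vanishes identically if and only if $\lambda$ is not a multiple of the spin
weight.  (For spin weights, take $(x_1x_2x_3)^{1/2}=1$.)  Applied to
$H\subset G\times H$, Theorem A says that the expansion of the restriction of
$P_\lambda$ in the Macdonald polynomials of $H$ is supported on the classical
branching cone.

\begin{rem}
The multiple $N$ cannot be omitted.  For $SO_3\subset GL_3$ and
$\lambda=(1,1,0)$ there is no fixed vector, but the integral is
$(t-q)/(1-qt)$.
\end{rem}

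The other identities for Macdonald polynomials in \cite{RV} are quadratic, in
that they compare polynomials whose parameters differ by squaring.  These also
are instances of a general statement, which is our main result.

\begin{thmB}
Let $\varphi_i\colon H\to G_i$, $1\le i\le s$, be homomorphisms of connected
complex reductive groups.  Let $\lambda_i$ be a dominant weight of $G_i$, and
let $d_i,e_i$ be positive integers.  Then
\[
\Bigl\la\,\prod_{i=1}^s
P_{\lambda_i}\bigl(\varphi_i(x)^{e_i};\,q^{e_i/d_i},\,t^{e_i}\bigr)\Bigr\ra_H=0
\]
unless, for some $N\ge1$ divisible by every $d_i$, the representation
\[
\bigotimes_{i=1}^s V(N\lambda_i/d_i)^{\otimes d_ie_i}
\]
has a nonzero $H$-fixed vector.
\end{thmB}

We prove a stronger form, for nonsymmetric polynomials, as Theorem
\ref{thm-main}.  In section \ref{sec-other} we recover from it the four
vanishing theorems of \cite[\S4.1]{RV}, and obtain their analogues of cubic and
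higher degree for all root systems.  We also obtain a vanishing theorem for the
Littlewood-type product attached to an arbitrary representation.

The method of \cite{RV} is to exhibit generators of an ideal of the affine
Hecke algebra that kills a nonsymmetric version of the integral.  The
generators come from the involution, and we know no formula for them for a
general subgroup.  We keep the nonsymmetric integral but replace the ideal by
geometry.  A Hecke operator of $G$ is an equivariant Euler characteristic over
a Schubert cell in the affine flag variety (section \ref{sec-flag}).  Its
composite with the integral for $H$ does not change if we cut the cell into
pieces and move the pieces by the loop group of $H$ (section \ref{sec-move}).
If no $V(N\lambda)$ has a fixed vector, then every point of a distant cell can
be moved much closer to the base point.  This bounds the order of the pole at
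$q=0$ by less than the eigenvalue of the operator requires, and so the integral
is zero (section \ref{sec-vanish}).

Previous work on these integrals has concerned the classical groups.
Venkateswaran \cite{Ven} gave direct proofs and further cases at $q=0$.  Rains
\cite{kernel} proved elliptic versions of the quadratic transformations.  Lee,
Rains and Warnaar \cite{LRW} obtained branching rules for rectangular shapes
and conjectured further vanishing results.  For a recent application of the
symplectic integral in gauge theory, see \cite{HO}.  For general root systems,
the closest results we know are at $q=0$, where the polynomials are $p$-adic
spherical functions.  There Kapovich, Leeb and Millson \cite{KLM} treated the
structure constants, and Haines, Kapovich and Millson \cite{HKM} treated
restriction to Levi subgroups.  The idea of combining instability with
convexity in a building is taken from that circle of work, although their
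building is that of the dual group.  The realization of Hecke operators in
equivariant $K$-theory is due to Lusztig \cite{Lus} and, for affine flag
varieties, to Garland and Grojnowski \cite{GG}.  Its formulation through
motivic Chern classes is due to Aluffi, Mihalcea, Sch\"urmann and Su
\cite{AMSS}.  The cones that occur are described by explicit inequalities in
\cite{BS,Res}.

Our argument does not compute the nonzero values.  It also concerns only
Macdonald polynomials with a single parameter $t$, so it does not cover the
identities of \cite{RV} for Koornwinder polynomials.  Finally, since it detects
only cones, it does not give parity conditions such as the one for the
orthogonal integrals of \cite{RV}, which use a different density.

\section{Conventions and Notation}

Let $G$ be a connected complex reductive group, with Borel subgroup $B$,
maximal torus $T\subset B$, root system $R$ and Weyl group $W$.  We write
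$x^\xi$ for the monomial corresponding to a character $\xi$ of $T$, and
$V(\lambda)$ for the irreducible representation of highest weight $\lambda$.
The highest weight of its dual is $\lambda^*$.  A subscript indicates the group
when necessary.

Put $(a;q)=\prod_{k\ge0}(1-aq^k)$, with a sign $\pm$ in the argument denoting
the product over both choices.  For $|q|,|t|<1$ let
\[
\widetilde\Delta=\prod_{\alpha\in R}\frac{(x^\alpha;q)}{(tx^\alpha;q)},
\qquad
\la f\ra_G=\frac{\int f\,\widetilde\Delta\,dT}{\int\widetilde\Delta\,dT},
\]
where $dT$ is Haar measure on the compact torus.  The Macdonald polynomials
$P_\lambda(x;q,t)$ are the $W$-invariant Laurent polynomials that are
unitriangular with respect to orbit sums in the dominance order and satisfy
$\la P_\lambda P_{\mu^*}\ra_G=0$ for $\lambda\ne\mu$.  Their coefficients lie
in $\Q(q,t)$.  The coefficient of $P_\mu$ in an invariant polynomial $f$ is
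\begin{equation}\label{eq-coeff}
[P_\mu]f=\la fP_{\mu^*}\ra_G\big/\la P_\mu P_{\mu^*}\ra_G .
\end{equation}
In particular $\la f\ra_G=[P_0]f$ is a rational function.  We treat $q$ and $t$
as indeterminates, so our identities hold at every specialization for which
they make sense.

\subsection{The extended affine Hecke algebra}\label{sec-hecke}

Let $K=\C((z))$ and $\OO=\C[[z]]$, and let $I\subset G(\OO)$ be the preimage of
$B$.  The group $\C^*$ acts on $G(K)$ by rescaling $z$.  The characters of
$T\times\C^*$ are written $\xi+n\delta$, with $x^{\xi+n\delta}=q^nx^\xi$.  The
affine root $\alpha+n\delta$ is the weight of $z^n\mathfrak g_\alpha$, and is
positive if this space lies in the Lie algebra of $I$.  The extended affine
Weyl group $\tW$ is generated by $W$ and the elements $z^\gamma$, for $\gamma$
a cocharacter of $T$.  These act by
$z^\gamma\cdot x^\xi=q^{\la\xi,\gamma\ra}x^\xi$.

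For a simple affine root $a$ with reflection $s_a$, set
\[
T_af=tf+\frac{1-tx^a}{1-x^a}\,(s_af-f).
\]
If $w=s_{a_1}\cdots s_{a_l}\pi$ is a reduced expression, with $\pi$ of length
$0$, set $T_w=T_{a_1}\cdots T_{a_l}\pi$.  Let $L_G(f)$ be the constant term in
$x$ of
\[
f\prod_{a>0}\frac{1-x^a}{1-tx^a},
\]
the product being over positive affine roots and expanded in powers of the
$x^a$.  Then $L_G(x^\xi)\in\Z[t][[q]]$ for every $\xi$, and $L_G(1)=1+O(q)$.
Writing $\ord$ for the order of vanishing at $q=0$, we therefore have
\begin{equation}\label{eq-ord}
\ord L_G(f)\ge\ord f
\end{equation}
for every Laurent polynomial $f$.

We use the following standard facts, for which see \cite{Che} and
\cite[Chapter 5]{MacAHA}.  They are stated there for irreducible root systems.
The reductive case follows by multiplying the polynomials of the simple factors
by a central character.

\begin{itemize}
\item[(H1)] $L_G(T_af)=tL_G(f)$ for every simple affine root $a$, and
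$L_G(\pi f)=L_G(f)$ for $\pi$ of length $0$.  If $f$ is $W$-invariant, then
$L_G(f)=L_G(1)\la f\ra_G$.
\item[(H2)] For $\lambda$ dominant, let $M_\lambda$ be the $\Q(q,t)$-span of the
nonsymmetric Macdonald polynomials $E_\nu$, $\nu\in W\lambda$.  This space
contains $P_\lambda$ and is spanned by the $T_uE_\lambda$, $u\in W$.
\item[(H3)] For $\lambda$ dominant, $E_\lambda$ is a combination of monomials
$x^\xi$ with $\xi$ a weight of $V(\lambda)$.  If $\gamma$ is a dominant
cocharacter, then
$T_{z^{-\gamma}}E_\lambda=q^{-\la\lambda,\gamma\ra}t^kE_\lambda$ for some
integer $k$.
\end{itemize}

\subsection{Motivic Chern classes}\label{sec-motivic}

Let $A$ be a linear algebraic group and $Y$ a projective $A$-variety.  An
\emph{$A$-variety over $Y$} is an $A$-variety $Z$ with an equivariant map
$p\colon Z\to Y$.  A function of such $Z$ is \emph{additive} if it is additive
over finite partitions into $A$-stable locally closed subsets.  By equivariant
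completion \cite{Sum}, equivariant resolution and induction on dimension, an
additive function is determined by its values on smooth projective $Z$.

Let $\LL$ be an equivariant line bundle on $Y$.  There is an additive function
$\chi_t(Z,\LL)$, with values in polynomials in $t$ over the representation ring
of $A$, such that
\begin{equation}\label{eq-chi}
\chi_t(Z,\LL)=\sum_{i,j}(-1)^{i+j}\,t^j\,H^i(Z,\Omega^j_Z\otimes p^*\LL)
\qquad\text{for $Z$ smooth and projective.}
\end{equation}
It is the Euler characteristic of $\LL$ times the motivic Chern class of $Z$
\cite{BSY}, in the equivariant form of \cite{AMSS,FRW}.  Its existence comes
from the blow-up presentation of the Grothendieck group of varieties
\cite{Bit}, whose proof is equivariant.  We need it only for $A$ the product of
a torus and a finite cyclic group.

When taking characters we adopt the convention that a line of weight $\xi$ has
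character $x^{-\xi}$.

\section{A construction using affine flag varieties}\label{sec-flag}

Until the end of section \ref{sec-vanish}, we fix the data of Theorem B.  We
choose Borel subgroups and tori with $\varphi_i(B_H)\subset B_i$ and
$\varphi_i(T_H)\subset T_i$.  Let $D$ be the least common multiple of the
$d_i$, and put
\[
K_i=\C((z^{1/d_i}))\subset F=\C((z^{1/D})),
\]
with rings of integers $\OO_i\subset\OO_F$ and valuation normalized by
$\val z=1$.  From now on $\C^*$ acts by rescaling $z^{1/D}$, so that its
characters are the powers of $q^{1/D}$.  The objects of section
\ref{sec-hecke} are formed over $K$ for $H$, and over $K_i$ for $G_i$.  Thus
for $G_i$ the parameter $q$ is replaced by $q^{1/d_i}$.  We write $\psi^e$ for
the ring endomorphism that raises $t$, $q^{1/D}$ and every $x^\xi$ to the
$e$th power.

Let $Fl_i=G_i(K_i)/I_i$ be the affine flag variety of $G_i$, and put
\[
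\FF=\prod_i Fl_i^{\,e_i}.
\]
Let $\sigma$ be the automorphism of $\FF$ that cyclically shifts the factors of
every $Fl_i^{\,e_i}$.  Letting $H(K)$ act diagonally through the $\varphi_i$,
we get actions on $\FF$ of the groups
\[
\HH=(H(K)\rtimes\C^*)\times\la\sigma\ra
\quad\supset\quad
\II=(I_H\rtimes\C^*)\times\la\sigma\ra .
\]
By a \emph{variety over $\FF$} we mean an $\II$-variety over some finite union
of Schubert varieties in $\FF$, with $\II$ acting through a finite-dimensional
quotient.

Let $\LL_{\xi_i}$ be the $G_i(K_i)\rtimes\C^*$-equivariant line bundle on $Fl_i$
whose fibre at the base point has character $x^{\xi_i}$.  For a tuple
$\xi=(\xi_i)$ of characters, let $\LL_\xi$ be the exterior product of the
$\LL_{\xi_i}^{\boxtimes e_i}$.  This is an $\HH$-equivariant line bundle on
$\FF$.  For a variety $Z$ over $\FF$, define
\[
\Phi_\xi(Z)\in\C[T_H][q^{\pm1/D},t]
\]
to be the character of $\chi_t(Z,\LL_\xi)$ on the coset
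$\sigma\cdot(T_H\times\C^*)$.

For $w\in\tW_H$, let $C_w=\II w\II/\II$ be the Schubert cell in the affine flag
variety of $H$, and let $w*Z=\II w\II\times^\II Z$.  This is again a variety
over $\FF$, by the map $[h,y]\mapsto h\,p(y)$.

\begin{lem}\label{lem-hecke}
We have $\Phi_\xi(w*Z)=T_w\Phi_\xi(Z)$.  Moreover, if $\PP=\II\cup\II s_a\II$
for a simple affine root $a$ of $H$, then
\[
\Phi_\xi(\PP\times^\II Z)=(1+T_a)\Phi_\xi(Z).
\]
\end{lem}

\begin{proof}
Both sides of the second formula are additive, so we may assume that $Z$ is
smooth and projective.  Then $\PP\times^\II Z$ is a smooth projective fibration
over $\PP/\II\cong\mathbb P^1$.  Its cotangent bundle is an extension of the
relative one by that of the base, and the cotangent line to $\PP/\II$ at the
base point has character $x^{-a}$.  Localizing at the two fixed points of
$\PP/\II$ gives, with $f=\Phi_\xi(Z)$,
\[
\Phi_\xi(\PP\times^\II Z)
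=\frac{1-tx^{-a}}{1-x^{-a}}\,f+\frac{1-tx^{a}}{1-x^{a}}\,s_af=(1+T_a)f .
\]
Since $\PP\times^\II Z$ is partitioned into $Z$ and $s_a*Z$, the first formula
holds for $w=s_a$.  An element $\pi$ of length $0$ normalizes $\II$, so
$\pi*Z$ is $Z$ with the action twisted by conjugation, and the formula holds
for $w=\pi$.  The general case follows by taking a reduced expression.
\end{proof}

The same construction applied to a single group $G_i$ gives varieties over
$Fl_i$, and we can form their products.

\begin{lem}\label{lem-cells}
Let $u_i,w_i\in\tW_{G_i}$, let $Z_i=u_i*(w_i*\mathrm{pt})$, where $\mathrm{pt}$
is the base point of $Fl_i$, and let $Z=\prod_iZ_i^{\,e_i}$.  Then
\[
\Phi_\xi(Z)=\prod_i\psi^{e_i}\bigl(T_{u_i}T_{w_i}x^{\xi_i}\bigr)\Big|_{T_H}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem-hecke} for the group $G_i$, the character of
$\chi_t(Z_i,\LL_{\xi_i})$ is $T_{u_i}T_{w_i}x^{\xi_i}$.  It is thus enough to
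show that
\begin{equation}\label{eq-adams}
\Phi_\xi\Bigl(\prod_iZ_i^{\,e_i}\Bigr)
=\prod_i\psi^{e_i}\chi_t(Z_i,\LL_{\xi_i})\Big|_{T_H}
\end{equation}
for arbitrary $(T_i\times\C^*)$-varieties $Z_i$ over $Fl_i$.

Both sides are additive in each $Z_i$.  For the left side, a partition of $Z_i$
into two pieces partitions $Z_i^{\,e_i}$ into pieces indexed by words in two
letters.  Only the constant words are fixed by $\sigma$.  Every other
$\sigma$-orbit of pieces contributes a representation induced from a proper
subgroup containing $T_H\times\C^*$, and this has trace zero on our coset.

We may therefore assume that the $Z_i$ are smooth and projective.  The
K\"unneth formula identifies the cohomology in \eqref{eq-chi} with a tensor
product of superspaces, the parity being $i+j$.  Now \eqref{eq-adams} follows,
because the supertrace on $U^{\otimes e}$ of $g^{\otimes e}$ composed with a
cyclic shift is the supertrace of $g^e$ on $U$.
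\end{proof}

We next bound the pole of $\Phi_\xi(Z)$ at $q=0$.  Put
\[
V=\bigotimes_iV(\lambda_i)^{\otimes e_i},\qquad V_\OO=V\otimes\OO_F .
\]
The group $\prod_iG_i(K_i)^{e_i}$ acts on $V\otimes F$.  If $g$ in this group
represents the point $y\in\FF$, then the lattice $\Lambda_y=gV_\OO$ depends
only on $y$.  Define the \emph{height} $\hgt(y)$ to be the least $r$ such that
$\Lambda_y\subset z^{-r}V_\OO$.  The height is $\II$-invariant, and the
condition $\hgt\le r$ is closed.

Call $\xi=(\xi_i)$ \emph{admissible} if each $\xi_i$ is a weight of
$V(\lambda_i)$.

\begin{lem}\label{lem-bound}
If $\xi$ is admissible and $\hgt\le r$ on the image of $Z$, then
$\ord\Phi_\xi(Z)\ge-r$.
\end{lem}

\begin{proof}
Every $\C^*$-fixed point of $Fl_i$ is a $G_i$-translate of a point
$z^{\gamma/d_i}uI_i$, with $\gamma$ a cocharacter and $u\in W_{G_i}$.  At such
a point $\C^*$ acts on $\LL_{\xi_i}$ with character
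$q^{\la u\xi_i,\gamma\ra/d_i}$.  As $u\xi_i$ is a weight of $V(\lambda_i)$, the
exponent is at least the minimal valuation of a matrix entry of
$z^{\gamma/d_i}$ on $V(\lambda_i)$.  Summing over the factors, we see that at a
fixed point $y\in\FF$ the character of $\LL_\xi$ is $q^n$ with $n\ge-\hgt(y)$.

By additivity over the closed set $\hgt\le r$, we may assume that $Z$ is smooth
and projective.  Let $Z_0$ be the fixed locus of $\C^*$, with conormal bundle
$N^*$, and write $\Lambda_c=\sum_jc^j\Lambda^j$.  The localization formula gives
\[
\chi_t(Z,\LL_\xi)=\chi\Bigl(Z_0,\;p^*\LL_\xi\otimes\Lambda_{-t}(\Omega^1_{Z_0})
\otimes\frac{\Lambda_{-t}N^*}{\Lambda_{-1}N^*}\Bigr).
\]
The summand of $N^*$ on which the exponent of $q$ is positive contributes a
power series in $q^{1/D}$ to the fraction.  So does the summand $N_-$ on which
it is negative, since
\[
\Lambda_{-t}N_-/\Lambda_{-1}N_-
=t^{\operatorname{rank}N_-}\,\Lambda_{-1/t}N_-^\vee/\Lambda_{-1}N_-^\vee .
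\]
Hence the order is at least the smallest exponent of $q$ in
$p^*\LL_\xi|_{Z_0}$.
\end{proof}

\section{Moving varieties by the loop group}\label{sec-move}

The height is not invariant under $H(K)$.  In this section we show that, once
$L_H$ has been applied, it can be replaced in Lemma \ref{lem-bound} by its
minimum over $H(K)$-translates, up to a bounded error.  We first show that a
variety may be moved along any equivariant map to a Schubert cell of $H$.

\begin{lem}\label{lem-transport}
Let $p\colon Z\to\FF$ be a variety over $\FF$, and let $c\colon Z\to C_w$ be an
$\II$-equivariant morphism.  Then there is a variety $Z'$ over $\FF$ such that
\[
L_H\Phi_\xi(Z')=L_H\Phi_\xi(Z)\qquad\text{for all $\xi$,}
\]
and such that every point in the image of $Z'$ has the form $h^{-1}p(y)$, with
$y\in Z$, $h\in\HH$ and $h\II=c(y)$.
\end{lem}

\begin{proof}
We use induction on the length of $w$.  If the length is $0$, take
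$Z'=w^{-1}*Z$ and apply Lemma \ref{lem-hecke} and (H1).

Otherwise write $w=s_aw_1$ with $w_1$ shorter, and let $\PP=\II\cup\II s_a\II$.
Then $C_w\cong\II s_a\II\times^\II C_{w_1}$.  Composing $c$ with the first
projection gives an equivariant map $\bar c\colon Z\to\PP/\II$.  Consider the
$\PP$-equivariant map
\[
\PP\times^\II Z\to\PP/\II,\qquad [g,y]\mapsto g\,\bar c(y),
\]
and let $Z_1$ be its fibre over the base point.  This is a variety over $\FF$,
by $p_1[g,y]=g\,p(y)$.  Since $\PP$ is transitive on $\PP/\II$, we have
\[
\PP\times^\II Z_1\cong\PP\times^\II Z
\]
as varieties over $\FF$.  By Lemma \ref{lem-hecke},
$(1+T_a)\Phi_\xi(Z_1)=(1+T_a)\Phi_\xi(Z)$.  By (H1), $L_H\circ(1+T_a)=(1+t)L_H$.
Thus $L_H\Phi_\xi(Z_1)=L_H\Phi_\xi(Z)$.

For $[g,y]\in Z_1$ the point $c_1[g,y]=g\,c(y)$ lies in $C_{w_1}$, because
$g\,\bar c(y)$ is the base point.  We may therefore apply the induction
hypothesis to $Z_1$ and $c_1$.  If $h_1\II=c_1[g,y]$, then $h=g^{-1}h_1$
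satisfies $h\II=c(y)$ and $h^{-1}p(y)=h_1^{-1}p_1[g,y]$.  So the resulting
variety has the required image.
\end{proof}

To use this we need to choose a good translate of each point, in a way that is
equivariant and algebraic.  Convexity in the building provides such a choice.

Let $\BB$ be the extended Bruhat--Tits building of $H(K)$ \cite{BT,Tits}, with
an invariant metric $d$.  Let $\Ap=X_*(T_H)\otimes\R$ be the standard
apartment, with origin $o$.  The element $z^\gamma$ acts on $\Ap$ by
$b\mapsto b-\gamma$, and $\alpha+n\delta$ is the affine function
$\la\alpha,b\ra+n$.  The group $\HH$ acts by isometries, with $\sigma$ acting
trivially and $\C^*$ fixing $\Ap$ pointwise.  We recall that $\II$ fixes the
fundamental alcove and its point $o$, and that each $\II$-orbit in $\BB$ meets
$\Ap$ exactly once.  Any two points of $\BB$ lie in an apartment $h\Ap$, and
$\BB$ is a CAT(0) space.

Let $V=\bigoplus_\eta V_\eta$ be the decomposition into weight spaces for $T_H$.
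For $b\in\Ap$, define a valuation on $V\otimes F$ by
\[
\nu_b\Bigl(\sum_\eta v_\eta\Bigr)=\min_\eta\bigl(\val v_\eta+\la\eta,b\ra\bigr).
\]
It is preserved by the stabilizer of $b$ in $H(K)$, as one checks on the affine
root groups and on the normalizer of the torus.  Hence the rule
$\nu_{hb}(v)=\nu_b(h^{-1}v)$ defines $\nu_b$ for all $b\in\BB$.  For $y\in\FF$,
set
\[
f_y(b)=-\min_{v\in\Lambda_y}\nu_b(v).
\]
Then $f_{hy}(hb)=f_y(b)$ for $h\in\HH$, and $f_y(ho)=\hgt(h^{-1}y)$.

Let $n_\eta(y)$ be the minimal valuation of the $\eta$-component of a vector of
$\Lambda_y$.  On $\Ap$ we have
\begin{equation}\label{eq-convex}
f_y(b)=\max_\eta\bigl(-n_\eta(y)-\la\eta,b\ra\bigr).
\end{equation}
By equivariance, $f_y$ has this form on every apartment.  It is therefore convex
along geodesics, and Lipschitz with a constant $\kappa$ that depends only on
$H$ and $V$.

Fix a compact convex polytope $\mathfrak a$ in the closed fundamental alcove,
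such that $o\in\mathfrak a$ and $\tW_H\,\mathfrak a=\Ap$.  For semisimple $H$
this is the closed alcove itself.  Put $C=\kappa\operatorname{diam}\mathfrak a$.

\begin{lem}\label{lem-choice}
Let $Y$ be an $\II$-stable constructible subset of a finite union of Schubert
varieties in $\FF$.  Let $r\in\R$, and let $\Sigma\subset H(K)$ be a subset with
$\Sigma o$ bounded.  Suppose that for every $y\in Y$ there is $h\in\Sigma$ with
$\hgt(h^{-1}y)\le r$.  Then $Y$ is a finite disjoint union of $\II$-stable
locally closed subsets, each of which has an equivariant morphism $c$ to some
$C_w$ such that
\[
\hgt(h^{-1}y)\le r+C\qquad\text{whenever }h\II=c(y).
\]
\end{lem}

\begin{proof}
For $y\in Y$, the set $S_y=\{b\in\BB:f_y(b)\le r\}$ is closed and convex, and
it meets $\Sigma o$.  It has a unique point $b(y)$ nearest to $o$, since $\BB$
is a complete CAT(0) space.  As $\II$ fixes $o$, the map $y\mapsto b(y)$ is
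$\II$-equivariant.

We claim that the points $b(y)$ lie in finitely many $\II$-orbits, and that each
orbit has constructible preimage in $Y$.  For each $w\in\tW_H$, choose an
algebraic section $c\mapsto h_c\in I_Hw$ of the cell $C_w$, using a product of
affine root groups.  The sets $h_c\mathfrak a$ cover $\BB$, and
$d(o,h_cb)=d(o,wb)$ for $c\in C_w$ and $b\in\mathfrak a$.  The distances
$d(o,b(y))$ are bounded, so we need only consider finitely many $w$.

For each of them, the functions $(c,y)\mapsto n_\eta(h_c^{-1}y)$ on
$C_w\times Y$ take finitely many values, and their common level sets $\Pi$ are
constructible.  By \eqref{eq-convex}, the function $b\mapsto f_y(h_cb)$ on
$\mathfrak a$ is the same for all $(c,y)\in\Pi$.  Call it $f_\Pi$.  Discard
$\Pi$ if $f_\Pi>r$ throughout $\mathfrak a$.  Otherwise let $b_\Pi$ be the point
of $\{f_\Pi\le r\}$ that minimizes $d(o,wb)$, and let $\rho_\Pi$ be the minimum.
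Then $d(o,b(y))$ is the least $\rho_\Pi$ among those $\Pi$ whose projection to
$Y$ contains $y$.  For any $\Pi$ attaining this, $b(y)\in\II\,wb_\Pi$.  The
projections are constructible by Chevalley's theorem, and the claim follows.

We may thus assume that $b(y)\in\II b'$ for all $y\in Y$, with $b'\in\Ap$ fixed.
Choose $b_0\in\mathfrak a$ in the $\tW_H$-orbit of $b'$, and choose $w$ of
minimal length with $wb_0=b'$.  Then $w$ is minimal in its coset modulo the
Weyl group of the parahoric subgroup fixing $b_0$.  Hence $c\mapsto h_cb_0$ is
an equivariant bijection from $C_w$ to $\II b'$.  Define $c(y)\in C_w$ by
$h_{c(y)}b_0=b(y)$.

Every point $h_cb_0$ lies at distance $d(o,b')=d(o,b(y))$ from $o$.  By
uniqueness of the nearest point, the graph of $y\mapsto c(y)$ is therefore
\[
\{(c,y)\in C_w\times Y:\ f_y(h_cb_0)\le r\},
\]
which is constructible.  In characteristic zero, a map with constructible graph
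is a morphism on a dense open subset of any locally closed piece of its domain.
The largest such subset of an $\II$-stable piece is $\II$-stable.  Noetherian
induction now gives the required partition.  Finally, if $h\II=c(y)$, then
\[
\hgt(h^{-1}y)=f_y(ho)\le f_y(hb_0)+\kappa\,d(o,b_0)\le r+C.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-bound}
Let $Z$ be a variety over $\FF$ whose image $Y$ satisfies the hypothesis of Lemma
\ref{lem-choice} for some $r$.  Then for every admissible $\xi$,
\[
\ord L_H\Phi_\xi(Z)\ge-r-C .
\]
\end{prop}

\begin{proof}
Pull back the partition and the maps $c$ of Lemma \ref{lem-choice} to $Z$.  By
Lemma \ref{lem-transport}, each piece may be replaced by a variety on whose
image $\hgt\le r+C$.  Now apply Lemma \ref{lem-bound}, the estimate
\eqref{eq-ord}, and additivity.
\end{proof}

\section{The vanishing theorem}\label{sec-vanish}

In this section we assume the following.
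\begin{itemize}
\item[(U)] For no positive multiple $N$ of $D$ does
$\bigotimes_iV(N\lambda_i/d_i)^{\otimes d_ie_i}$ have a nonzero $H$-fixed
vector.
\end{itemize}

Choose a regular dominant cocharacter $\gamma_i$ of each $T_i$, and put
$\ell=\sum_ie_i\la\lambda_i,\gamma_i\ra$.  Let $Y_n\subset\FF$ be the set of
points all of whose coordinates in $Fl_i$ lie in
\[
G_i(\OO_i)\,z^{-n\gamma_i}\,G_i(\OO_i)/I_i ,
\]
for every $i$.  Every point of $Y_n$ has height $n\ell$.  Condition (U) allows us
to lower this by an amount proportional to $n$.

We use Kempf's theorem \cite{Kem} in the following form.  Fix a Weyl-invariant
integral norm on cocharacters.  Suppose that $u\neq0$ is a vector in a
representation of $H$ over an algebraically closed field, on which all
invariant polynomials without constant term vanish.  Then the optimal
cocharacters sending $u$ to $0$ all determine the same parabolic subgroup
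$P(u)$, and every maximal torus of $P(u)$ contains one of them.

\begin{lem}\label{lem-unstable}
Assume \textup{(U)}.  There is a positive integer $M$ with the following
property.  For each $m\ge1$, put $n=(M+1)m$.  Then there is a set
$\Sigma\subset H(K)$, with $\Sigma o$ bounded, such that for every $y\in Y_n$
some $h\in\Sigma$ satisfies
\[
\hgt(h^{-1}y)\le n\ell-m .
\]
\end{lem}

\begin{proof}
Consider the sets of $T_H$-weights of $V$ on which some cocharacter is strictly
positive.  There are finitely many such sets.  Choose one such cocharacter for
each, and call the resulting finite collection $\mathcal T$.  Let $M\ge1$ bound
$|\la\eta,\tau\ra|$ for all weights $\eta$ of $V$ and all $\tau\in\mathcal T$.
We will take $\Sigma=\{kz^{-m\tau}:k\in H(\OO),\ \tau\in\mathcal T\}$.

Let $y\in Y_n$.  Since the $\gamma_i$ are regular, the element
$(z^{-n\gamma_i})_i$ acts by $z^{-n\ell}$ on the highest weight line of $V$, and
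by a multiple of $z^{-n\ell+n}$ on every other weight space.  Hence
\begin{equation}\label{eq-lattice}
\Lambda_y\subset z^{-n\ell}\bigl(\OO_Fv+z^nV_\OO\bigr),
\qquad v=\bigotimes_i\bigotimes_{j=1}^{e_i}v_{ij}\in V_\OO,
\end{equation}
where $v_{ij}$ is a $G_i(\OO_i)$-translate of a highest weight vector of
$V(\lambda_i)$.  Form the tensor
\[
u=\bigotimes_{i,j}\ \bigotimes_{g\in\Gal(K_i/K)}g(v_{ij})^{\otimes D/d_i}.
\]
Each $g(v_{ij})$ again lies in the orbit of a highest weight vector.  By the
Borel--Weil theorem, a homogeneous polynomial of degree $l$, restricted to the
cone of all tensors of this shape, is an element of the dual of
$\bigotimes_iV(lD\lambda_i/d_i)^{\otimes d_ie_i}$.  So by (U) every
$H$-invariant polynomial without constant term vanishes at $u$.

The Galois group of $K$ acts on $u$ by permuting tensor factors, and these
permutations commute with $H$.  Thus $P(u)$ is Galois stable, and is defined
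over $K$.  The flag varieties of $H$ are projective, so their $K$-points are
$\OO$-points.  It follows that $P(u)$ contains $kT_Hk^{-1}$ for some
$k\in H(\OO)$.  By Kempf's theorem there is a cocharacter $\tau$ of $T_H$ that is
strictly positive on all the weights occurring in $k^{-1}u$.

Since $k$ is defined over $K$, the same weights occur in $k^{-1}g(v_{ij})$ as in
$k^{-1}v_{ij}$.  The least value of $\tau$ on the weights of a pure tensor is the
sum of its least values on the factors.  Its least value on $k^{-1}u$ is
therefore $D$ times its least value on $k^{-1}v$.  So $\tau$ is strictly
positive on the weights of $k^{-1}v$, and we may replace it by an element of
$\mathcal T$ with the same property.

Let $h=kz^{-m\tau}$.  Then $h^{-1}v\in z^mV_\OO$ and
$h^{-1}V_\OO\subset z^{-Mm}V_\OO$.  As $n-Mm=m$, we conclude from
\eqref{eq-lattice} that $h^{-1}\Lambda_y\subset z^{-n\ell+m}V_\OO$.
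\end{proof}

\begin{thm}\label{thm-main}
Assume \textup{(U)}.  For each $i$, let $f_i$ lie in the span $M_{\lambda_i}$ of
the nonsymmetric Macdonald polynomials $E_\nu(x;q^{1/d_i},t)$ of $G_i$ with
$\nu\in W_{G_i}\lambda_i$.  Then
\[
L_H\Bigl(\prod_i\psi^{e_i}(f_i)\Big|_{T_H}\Bigr)=0 .
\]
\end{thm}

\begin{proof}
Let $E_i$ be a nonzero multiple of $E_{\lambda_i}$ with coefficients in
$\Z[q^{1/d_i},t]$.  By (H2), it is enough to treat $f_i=T_{u_i}E_i$ with
$u_i\in W_{G_i}$.  Let $J$ be the value of the left side in this case.

Fix $m\ge1$, let $n=(M+1)m$, and put
\[
Z=\prod_i\bigl(u_i*(z^{-n\gamma_i}*\mathrm{pt})\bigr)^{e_i}.
\]
The image of $Z$ lies in $Y_n$.  By Lemma \ref{lem-unstable} and Proposition
\ref{prop-bound},
\begin{equation}\label{eq-final}
\ord L_H\Phi_\xi(Z)\ge-n\ell+m-C
\qquad\text{for every admissible $\xi$.}
\end{equation}

Write $E_i=\sum c_{i,\xi_i}x^{\xi_i}$ and
$c_\xi=\prod_i\psi^{e_i}(c_{i,\xi_i})$.  Then $\ord c_\xi\ge0$, and by (H3) only
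admissible $\xi$ occur.  Lemma \ref{lem-cells} gives
\[
\sum_\xi c_\xi\Phi_\xi(Z)
=\prod_i\psi^{e_i}\bigl(T_{u_i}T_{z^{-n\gamma_i}}E_i\bigr)\Big|_{T_H}.
\]
Now $z^{-n\gamma_i}=(z^{1/d_i})^{-nd_i\gamma_i}$.  By (H3) with parameter
$q^{1/d_i}$, the operator $T_{z^{-n\gamma_i}}$ multiplies $E_i$ by
$q^{-n\la\lambda_i,\gamma_i\ra}$ times a power of $t$.  Applying $L_H$, we obtain
\[
\sum_\xi c_\xi\,L_H\Phi_\xi(Z)=q^{-n\ell}\,t^k\,J
\]
for some integer $k$.  Comparison with \eqref{eq-final} shows that
$\ord J\ge m-C$.  Neither $J$ nor $C$ depends on $m$, so $J=0$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Take $f_i=P_{\lambda_i}(x;q^{1/d_i},t)$ in Theorem \ref{thm-main}.  The product is
then $W_H$-invariant, so (H1) gives Theorem B.  The first assertion of Theorem A
is the case $s=d_1=e_1=1$.  For the second, $\la P_\lambda\ra_H$ is regular for
$0<q,t<1$, and at $t=q$ it equals $\dim V(\lambda)^H$ by Weyl's integration
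formula.
\end{proof}

\section{Other vanishing integrals}\label{sec-other}

\subsection{Subgroups}

Let $\Gamma$ be the monoid of dominant weights $\lambda$ with
$V(\lambda)^H\ne0$.  Call it \emph{saturated} if $N\lambda\in\Gamma$ implies
$\lambda\in\Gamma$ for every dominant weight $\lambda$ of $G$.  In that case
Theorem A determines the vanishing completely.

\begin{cor}
If $\Gamma$ is saturated, then $\la P_\lambda\ra_H\ne0$ if and only if
$V(\lambda)^H\ne0$.
\end{cor}

For $Sp_{2n}\subset GL_{2n}$ this contains the theorem of Rains and Vazirani
quoted in the introduction.  Here are some examples that do not come from an
involution.  The fundamental weights are numbered as in Bourbaki.  The first
five rows are from Kr\"amer's list \cite{Kra}, and the last two follow from the
classical branching rules.
\[
\begin{array}{l|l}
H\subset G & \la P_\lambda\ra_H\ne0\text{ if and only if}\\ \hline
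SL_3\subset G_2 & \lambda\in\Z_{\ge0}\,\omega_1\\
G_2\subset Spin_7 & \lambda\in\Z_{\ge0}\,\omega_3\\
G_2\subset Spin_8 & \lambda\in\Z_{\ge0}\{\omega_1,\omega_3,\omega_4\}\\
Spin_7\subset Spin_9\text{ (spin embedding)} &
\lambda\in\Z_{\ge0}\{\omega_1,\omega_4\}\\
Spin_{10}\subset E_6 & \lambda\in\Z_{\ge0}\{\omega_1,\omega_2,\omega_6\}\\
SO_{n-k}\subset SO_n,\ 2k<n & \lambda_i=0\text{ for }i>k\\
Sp_{2n-2}\subset Sp_{2n} & \lambda_i=0\text{ for }i>2
\end{array}
\]

\subsection{Branching}

\begin{cor}\label{cor-branch}
Let $H\subset G$.  The coefficient of $P^H_\mu$ in the restriction of
$P^G_\lambda$ to $T_H$ vanishes unless $V_H(N\mu)$ occurs in $V_G(N\lambda)$ for
some $N\ge1$.  The pairs $(\lambda,\mu)$ with nonzero coefficient span the same
rational cone as they do for characters.
\end{cor}

\begin{proof}
By \eqref{eq-coeff}, this is Theorem A for $H\subset G\times H$ and the weight
$(\lambda,\mu^*)$.
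\end{proof}

\begin{cor}
Suppose that $V_G(N\lambda)$ is irreducible as a representation of $H$ for
every $N$, and let $\mu$ be the highest weight of $V_G(\lambda)|_H$.  Then the
restriction of $P^G_\lambda$ to $T_H$ is $P^H_\mu$.
\end{cor}

\begin{proof}
By Corollary \ref{cor-branch} the restriction is a multiple of $P^H_\mu$.  The
multiple is $1$, because $\lambda$ is the only weight of $V_G(\lambda)$ that
restricts to $\mu$.
\end{proof}

For instance, $P_{k\omega_1}$ of type $B_3$ restricts to $P_{k\omega_1}$ of type
$G_2$.  Likewise, the polynomials of type $D_n$ indexed by multiples of a
half-spin weight restrict to those of type $B_{n-1}$ indexed by multiples of the
spin weight.

\subsection{Littlewood products}

\begin{cor}
Let $U$ be a representation of $H$, with weights $\eta_1,\dots,\eta_n$.  The
coefficient of $u^kP_\mu(x;q,t)$ in
\[
\prod_{j=1}^n\frac{(tux^{\eta_j};q)}{(ux^{\eta_j};q)}
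\]
vanishes unless $V(N\mu)$ occurs in $\operatorname{Sym}^{Nk}U$ for some $N\ge1$.
\end{cor}

\begin{proof}
The coefficient of $u^k$ is a multiple of the one-row polynomial $P_{(k)}$ of
$GL(U)$, evaluated at $x^{\eta_1},\dots,x^{\eta_n}$ \cite[VI.2, VI.4]{MacBook}.
Apply Theorem B to $H\to GL(U)\times H$ with the weight $((k),\mu^*)$.
\end{proof}

For $U=\C^m\otimes\C^n$ and $U=\Lambda^2\C^n$, this gives the supports of
Macdonald's Cauchy identity and of his Littlewood identity for partitions with
even columns.  For the $27$-dimensional representation of $E_6$ with highest
weight $\omega_1$, it shows that only the weights $\mu=a\omega_1+b\omega_6$ with
$a+2b\le k$ can occur.

\subsection{Transformations of arbitrary degree}

\begin{cor}\label{cor-degree}
Let $\lambda$ and $\mu$ be dominant weights of $G$, and let $d,e\ge1$.  The
coefficient of $P_\mu(x;q^d,t)$ in $P_\lambda(x^e;q^e,t^e)$ vanishes unless
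$V(Nd\mu)$ occurs in $V(N\lambda)^{\otimes de}$ for some $N\ge1$.
\end{cor}

\begin{proof}
Apply Theorem B, with $q$ replaced by $q^d$, to $H=G_1=G_2=G$.  Take
$(\lambda_1,d_1,e_1)=(\lambda,d,e)$ and $(\lambda_2,d_2,e_2)=(\mu^*,1,1)$.
\end{proof}

When $de=2$ and $\mu=0$, the condition is that $\lambda=\lambda^*$, for any root
system.  For a cubic example, take $G=GL_n$.  The coefficient of
$P_{m^n}(x;q^3,t)$ in $P_\lambda(x;q,t)$ vanishes unless three Hermitian matrices
with spectrum $\lambda$ can have sum $3m$ times the identity.  In particular it
vanishes unless $\lambda_1+2\lambda_n\le3m\le2\lambda_1+\lambda_n$.

We finish by recovering the quadratic identities for Macdonald polynomials in
\cite{RV}.  Corollary \ref{cor-degree} for $GL_n$, with $(d,e)=(2,1)$, shows that
\[
[P_{m^n}(\,;q^2,t)]\,P_\lambda(\,;q,t)=0
\quad\text{unless}\quad\lambda_i+\lambda_{n+1-i}=2m\text{ for all }i .
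\]
This is the dual form of \cite[Corollary 4.5]{RV}.

For the other two we use Macdonald's scalar product $\la\ ,\ \ra_{q,t}$ on
symmetric functions, and the substitution notation of \cite{RV}.  Comparing power
sums shows that
\begin{align*}
\la f([2p_{k/2}]),g\ra_{q^2,t^2}&=\la f,g(x^2)\ra_{q,t},\\
\la f([(1+q^k)p_k]),g\ra_{q,t}&=\la f,g\ra_{q^2,t}.
\end{align*}
The coefficients in \cite[Corollaries 4.3 and 4.7]{RV} are therefore nonzero
multiples of
\[
[P_\lambda(\,;q,t)]\,P_{m^n}(x^2;q^2,t^2)
\qquad\text{and}\qquad
[P_\lambda(\,;q^2,t)]\,P_{m^n}(x;q,t)
\]
respectively.  The constituents of the tensor square of a rectangle $k^n$ have at
most $2n$ parts, and satisfy $\lambda_i+\lambda_{2n+1-i}=2k$.  We apply Corollary
\ref{cor-degree} in sufficiently many variables.  The first coefficient vanishes
unless $\lambda$ has at most $2n$ parts and $\lambda_i+\lambda_{2n+1-i}=2m$.  The
second vanishes unless $\lambda$ has at most $2n$ parts and
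$\lambda_i+\lambda_{2n+1-i}=m$.  These are the conditions found in \cite{RV}.

\end{document}
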